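\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\TT{\mathbf{T}}
\def\Dc{\mathcal{D}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\T{{\rm T}}
\def\Tr{\operatorname{Tr}}
\def\eps{\varepsilon}

\begin{document}

\title[Convergence of the Fahim--Touzi--Warin scheme]
{A Short Convergence Proof for the Fahim--Touzi--Warin Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the probabilistic scheme of Fahim, Touzi and Warin
converges to the viscosity solution of a fully nonlinear parabolic PDE. The
negative part of its weight has mass $O(h^{3/2})$, and this removes the need
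for Lipschitz estimates on the discrete solution. For Hamilton--Jacobi--Bellman
equations, both error bounds follow from one inequality between two time steps,
without shaken equations or switching systems. The weaker of the two exponents
improves from $1/10$ to $1/8$. We use the domination condition in its trace
form, as the original proof does, and show by an example that the matrix form
is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the time discretization of fully nonlinear parabolic
equations proposed in \cite{cstv} and analysed by Fahim, Touzi and Warin
\cite{ftw}. Their first main result has two parts. The discrete solution $v^h$
converges to the viscosity solution $v$ whenever the equation has a comparison
principle \cite[Theorem 3.6]{ftw}. For Hamilton--Jacobi--Bellman (HJB)
equations, $-Ch^{1/10}\le v-v^h\le Ch^{1/4}$ \cite[Theorem 3.10]{ftw}. We
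reprove both parts. The regression error, studied in Section 4 of \cite{ftw},
is not considered here.

The difficulty is that the scheme is not monotone. It integrates against a
weight which is only bounded below by $-Ch$, whereas the argument of Barles and
Souganidis \cite{bs} tolerates a defect of size $o(h)$. The convergence proof in
\cite{ftw} includes a uniform Lipschitz estimate for $v^h$, obtained by a change
of measure, and a H\"older estimate in time, obtained by a martingale expansion.
The error bounds further use an auxiliary monotone scheme, Krylov's shaken
equations \cite{k00}, and the switching systems of Barles and Jakobsen
\cite{bj}. We replace all of these by three observations.

\smallskip\noindent
(i) The weight is a quadratic polynomial of a Gaussian vector, and is negative
only on a slab of probability $O(\sqrt h)$. So the defect of monotonicity is
$O(h^{3/2})$.

\noindent
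(ii) Stability of the scheme, tested on a mollification of the terminal data,
already gives the terminal condition. Together with (i), this proves
convergence.

\noindent
(iii) In the HJB case, a mollified sup-convolution of $v^h$ is almost a
classical subsolution. Comparing it with the scheme of another step $k$ gives
$v^h-v^k\le C(h^{1/8}+k^{1/4})$, which contains both error bounds.

\smallskip
To our knowledge, (i) and (iii) are new. The closest earlier works, and the
ideas we borrow, are the following.
\begin{itemize}
\item The weight and its lower bound come from \cite[Lemma 3.12]{ftw}. That a
small defect of monotonicity is harmless is noted in \cite[Remark 2.1]{bs}; see
\cite{bc} for a recent account. Guo, Zhang and Zhuo \cite{gzz} and Akian and
Fodjo \cite{af} instead modify the scheme to make it exactly monotone.

\item Tan \cite{tan} reads the weight as a transition density, under a condition
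that makes it nonnegative. He proves convergence for control problems by weak
convergence. He also obtains the rate $h^{1/8}$, by a strong invariance
principle, when the controlled drift and volatility do not depend on the state.

\item Mollifying subsolutions and freezing the control on blocks of time are
ideas of Krylov \cite{k99,k00}. The second order expansion on a block is that of
Jakobsen, Picarelli and Reisinger \cite{jpr}. We combine them with
sup-convolution \cite{cil} and with Lindeberg's replacement argument, smoothed
as in \cite{bol}. The switching method, with its exponent $1/10$, remains in use
for other schemes; see \cite{xy}.
\end{itemize}

One hypothesis needs care. The domination condition is displayed in \cite{ftw}
as the matrix inequality $F_\gamma\le a$, but the proofs there use
$\Tr[a^{-1}F_\gamma]\le1$, which is stronger when $d\ge2$. Later papers
\cite{gzz,af,tan} work with the trace form, and so do we. This is not a
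shortcoming of the method: with the matrix inequality alone, the convergence
theorem is false in high dimension.

Section \ref{s:scheme} recalls the scheme, and Subsection \ref{s:main} states
the results. The whole convergence proof is in Subsection \ref{s:conv}, and the
error bounds are derived in Subsection \ref{s:rate}. Section \ref{s:ex} contains
the counterexample and is independent of the rest.

\medskip\noindent{\bf Notations}\quad
$\S_d$ is the space of symmetric matrices, $\S_d^+$ its nonnegative cone, and
$A\cdot B:=\Tr[A^\T B]$. We write $|\varphi|_\infty$ for the supremum norm, and
$|\varphi|_1$ for the sum of $|\varphi|_\infty$ and the Lipschitz constant of
$\varphi$ in the distance $|t-t'|^{1/2}+|x-x'|$. Throughout, $N$ is a standard
Gaussian vector in $\R^d$ and $B$ is a Brownian motion. Constants $C$ depend
only on the data.

\section{Discretization}\label{s:scheme}

Let $\mu$ and $\sigma$ be bounded Borel maps on $[0,T]\times\R^d$, with
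$\sigma(t,x)$ an invertible $d\times d$ matrix, and let $a:=\sigma\sigma^\T$.
Given $F(t,x,r,p,\gamma)$, set
\[
G:=\mu\cdot p+\tfrac12a\cdot\gamma+F,
\qquad
G[\varphi]:=G(\cdot,\varphi,D\varphi,D^2\varphi).
\]
We assume that $G$ is continuous. The Cauchy problem is
\begin{equation}\label{pde}
-\partial_tv-G[v]=0\ \text{ on }[0,T)\times\R^d,\qquad v(T,\cdot)=g .
\end{equation}
For $h=T/n$, let $Q_h:=\{0,h,\dots,T\}\times\R^d$. With $\mu,\sigma$ evaluated
at $(t,x)$, put $\hat X:=x+h\mu+\sqrt h\,\sigma N$ and
\begin{align*}
\Dc_h\psi(t,x)&:=\E\Big[\psi(t+h,\hat X)\Big(1,\
 \frac{(\sigma^\T)^{-1}N}{\sqrt h},\
 \frac{(\sigma^\T)^{-1}(NN^\T-I)\sigma^{-1}}{h}\Big)\Big],\\
\TT_h[\psi](t,x)&:=\E[\psi(t+h,\hat X)]+hF\big(t,x,\Dc_h\psi(t,x)\big).
\end{align*}
The scheme defines $v^h$ on $Q_h$ by $v^h(T,\cdot)=g$ and $v^h=\TT_h[v^h]$ for
$t<T$. If $\psi$ is smooth with bounded derivatives, Gaussian integration by
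parts gives
\begin{equation}\label{ibp}
\Dc_h\psi(t,x)=\E\big[(\psi,D\psi,D^2\psi)(t+h,\hat X)\big].
\end{equation}

\section{Asymptotics of the scheme}

\subsection{The main results}\label{s:main}

As in \cite{ftw}, equation \eqref{pde} \emph{has comparison for bounded
functions} if $u\le w$ whenever $u$ is a bounded upper semicontinuous viscosity
subsolution, $w$ is a bounded lower semicontinuous viscosity supersolution, and
$u(T,\cdot)\le w(T,\cdot)$. Below, $F_\gamma^-$ is the pseudo-inverse of
$F_\gamma$. Conditions on derivatives hold for every $(t,x)$ and almost every
$(r,p,\gamma)$.

\medskip\noindent{\bf Assumption F}\quad{\it
{\rm(i)} $F$ is Lipschitz in $(r,p,\gamma)$, uniformly in $(t,x)$, and
$F(\cdot,\cdot,0,0,0)$ is bounded;
{\rm(ii)} $F_\gamma\ge0$ and $a^{-1}\cdot F_\gamma\le1$;
{\rm(iii)} $F_p\in{\rm Image}(F_\gamma)$ and $F_p^\T F_\gamma^-F_p$ is bounded.}

\begin{Theorem}[Convergence]\label{thm:conv}
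Suppose that Assumption {\bf F} holds, that \eqref{pde} has comparison for
bounded functions, and that $g$ is bounded and Lipschitz. Then \eqref{pde} has a
unique bounded viscosity solution $v$, and $v^h\to v$ locally uniformly.
\end{Theorem}

Convergence is meant on the grids $Q_h$. Since $v$ is continuous, it extends to
the linear interpolation of $v^h$ in time.

\begin{Remark}
In \cite{ftw} it is also assumed that $F$ is Lipschitz in $x$ and that
$|\mu|_1+|\sigma|_1<\infty$. We only need the continuity of $G$, which is
implicit in the consistency lemma there. No bound on $\sigma^{-1}$ is used.
\end{Remark}

\noindent{\bf Assumption HJB}\quad{\it Assumption {\bf F}{\rm(ii)--(iii)} holds,
and
\[
G=\inf_{\alpha\in\mathcal A}\big\{\tfrac12a^\alpha\cdot\gamma+b^\alpha\cdot p
+c^\alpha r+f^\alpha\big\},\qquad a^\alpha:=\sigma^\alpha\sigma^{\alpha\T},
\]
where $\sigma^\alpha$ is a $d\times d'$ matrix and
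$\sup_\alpha(|\sigma^\alpha|_1+|b^\alpha|_1+|c^\alpha|_1+|f^\alpha|_1)<\infty$.}

\medskip
Such an equation satisfies Assumption {\bf F} and has comparison for bounded
functions. The latter fact is classical (see the appendix of \cite{bj}). We use
it only to obtain $v$ from Theorem \ref{thm:conv}.

\begin{Theorem}[Rate of convergence]\label{thm:rate}
Under Assumption {\bf HJB}, if $g$ is bounded and Lipschitz, then
\[
-Ch^{1/8}\le v-v^h\le Ch^{1/4}\quad\text{on }Q_h .
\]
\end{Theorem}

The additional Assumption HJB+, which \cite{ftw} requires for the lower bound,
is not needed.

\subsection{Proof of convergence}\label{s:conv}

Let $K\ge1$ bound $|F_r|$ and $F_p^\T F_\gamma^-F_p$. We take $h\le1/(4K)$. This
discards finitely many steps, for each of which $v^h$ is bounded. Let
$\Kc(t,x)$ be the compact convex set of all
$\pi=(c,\beta,\Gamma)\in\R\times\R^d\times\S_d^+$ with
\[
|c|\le K,\qquad a^{-1}\cdot\Gamma\le1,\qquad
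(\beta\cdot z)^2\le Kz^\T\Gamma z\ \text{ for all }z\in\R^d .
\]
Assumption {\bf F} and the Cauchy--Schwarz inequality show that
$(F_r,F_p,F_\gamma)\in\Kc(t,x)$. So for any two values $J,J'$ of $(r,p,\gamma)$,
\begin{equation}\label{mvt}
F(t,x,J)-F(t,x,J')=\pi\cdot(J-J')\quad\text{for some }\pi\in\Kc(t,x).
\end{equation}
(Mollify $F$ in $J$, average its gradient over the segment, and pass to the
limit.)

For $\pi\in\Kc(t,x)$, set $\tilde\beta:=\sigma^{-1}\beta$ and
$A:=\sigma^{-1}\Gamma(\sigma^\T)^{-1}$. Then $A\ge0$, $\Tr A\le1$ and
$(\tilde\beta\cdot z)^2\le Kz^\T Az$. In particular $A$ and $\tilde\beta$ are
bounded. By the definition of $\Dc_h$,
\begin{equation}\label{weight}
\begin{gathered}
\E[\psi(t+h,\hat X)]+h\,\pi\cdot\Dc_h\psi(t,x)=\E[q\,\psi(t+h,\hat X)],\\
\text{where}\quad q:=1+hc+\sqrt h\,\tilde\beta\cdot N+N^\T AN-\Tr A .
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:mon}
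We have $\E[q]=1+hc$ and $\E[q^-(1+|N|^4)]\le Ch^{3/2}$. Consequently, for
bounded Borel functions $\varphi$ and $\psi$, with norms taken at time $t+h$,
\begin{equation}\label{mon}
(\TT_h[\psi]-\TT_h[\varphi])(t,x)
\le(1+Ch)\,|(\psi-\varphi)^+|_\infty+Ch^{3/2}|\psi-\varphi|_\infty .
\end{equation}
\end{Lemma}

\begin{proof}
The value of $\E[q]$ is clear. Since
$\sqrt h\,|\tilde\beta\cdot N|\le\frac12N^\T AN+\frac12Kh$,
\[
q\ge1-\Tr A+\tfrac12N^\T AN-2Kh .
\]
If $\Tr A\le\frac12$, then $q\ge0$. Otherwise $A$ has a unit eigenvector $e$
with eigenvalue at least $1/(2d)$. Then $q\ge(e\cdot N)^2/(4d)-2Kh$, so that
\[
q^-\le2Kh\,\mathbf 1_{\{(e\cdot N)^2\le8dKh\}} .
\]
The variable $e\cdot N$ has a bounded density and is independent of the
component of $N$ orthogonal to $e$. This gives the bound on $q^-$.

By \eqref{mvt} and \eqref{weight}, the left side of \eqref{mon} equals
$\E[q\,(\psi-\varphi)(t+h,\hat X)]$ for some $\pi\in\Kc(t,x)$. Write
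$q=q^+-q^-$ and note that $\E[q^+]\le1+Ch$.
\end{proof}

\begin{Lemma}\label{lem:cons}
If $\varphi$ is smooth with bounded derivatives, then
\[
\big|\TT_h[\varphi]-\varphi-h(\partial_t\varphi+G[\varphi])\big|
\le Ch^2\sum_{1\le2j+l\le4}|\partial_t^jD^l\varphi|_\infty .
\]
\end{Lemma}

\begin{proof}
For constant $b$ and $\Sigma$, let
$\Lc:=\partial_t+b\cdot D+\frac12\Sigma\Sigma^\T\cdot D^2$ and
$X:=x+\delta b+\Sigma B_\delta$. It\^o's formula, used once and then twice,
gives
\begin{equation}\label{ito}
\begin{split}
|\E\varphi(t+\delta,X)-\varphi(t,x)|&\le\delta|\Lc\varphi|_\infty,\\
|\E\varphi(t+\delta,X)-(\varphi+\delta\Lc\varphi)(t,x)|
&\le\delta^2|\Lc^2\varphi|_\infty .
\end{split}
\end{equation}
Take $\delta=h$ and $(b,\Sigma)=(\mu,\sigma)(t,x)$. The second bound handles the
linear term of $\TT_h$. The first, applied to $\varphi$, $D\varphi$ and
$D^2\varphi$, handles the nonlinear term, by \eqref{ibp} and the Lipschitz
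property of $F$.
\end{proof}

\begin{Lemma}\label{lem:term}
On $Q_h$ we have $|v^h|\le C$ and $|v^h(t,x)-g(x)|\le C\sqrt{T-t}$.
\end{Lemma}

\begin{proof}
By \eqref{mon}, $\TT_h$ is $(1+Ch)$-Lipschitz in the supremum norm. Hence, for
any bounded Borel $\varphi=\varphi(x)$, backward induction gives
\[
|v^h(t,\cdot)-\varphi|_\infty
\le C\Big(|g-\varphi|_\infty+\frac{T-t}h\,|\TT_h[\varphi]-\varphi|_\infty\Big).
\]
The choice $\varphi=0$ proves the first claim. For the second, let $t<T$ and let
$\varphi$ be the mollification of $g$ at scale $\eps:=\sqrt{T-t}\ge\sqrt h$.
Then $|g-\varphi|\le C\eps$ and $|D^l\varphi|\le C\eps^{1-l}$ for $1\le l\le4$.
Lemma \ref{lem:cons} gives $|\TT_h[\varphi]-\varphi|\le Ch/\eps$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We follow \cite{bs}. Let $\overline v(t,x)$ and $\underline v(t,x)$ be the upper
and lower limits of $v^h(t',x')$ as $h\to0$ and $Q_h\ni(t',x')\to(t,x)$. They
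are upper and lower semicontinuous respectively. By Lemma \ref{lem:term}, they
are bounded and equal to $g$ at time $T$.

Let $\varphi$ be smooth, with
$0=(\overline v-\varphi)(t_0,x_0)=\max(\overline v-\varphi)$ and $t_0<T$. Add
$|t-t_0|^2+|x-x_0|^4$ to $\varphi$. Then use a cutoff, equal to $1$ near
$(t_0,x_0)$, to make $\varphi$ equal to $1+\sup_h|v^h|_\infty$ outside a compact
set. The maximum is now strict, and $\varphi$ has bounded derivatives.

Put $m_h:=\sup_{Q_h}(v^h-\varphi)$, and pick $(t_h,x_h)\in Q_h$ at which
$v^h-\varphi\ge m_h-h^2$. By the definition of $\overline v$, we have
$\liminf m_h\ge0$ along some sequence $h\to0$. Along it, the points $(t_h,x_h)$
stay in a compact set, and $\overline v-\varphi\ge0$ at each of their limit
points. Hence $(t_h,x_h)\to(t_0,x_0)$ and $m_h\to0$. Since
$v^h\le\varphi+m_h$, inequality \eqref{mon} gives, at $(t_h,x_h)$,
\[
\varphi+m_h-h^2\le v^h=\TT_h[v^h]\le\TT_h[\varphi+m_h]+Ch^{3/2}.
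\]
Divide by $h$, and use Lemma \ref{lem:cons} and the continuity of $G$. We obtain
$-\partial_t\varphi-G[\varphi]\le0$ at $(t_0,x_0)$, so $\overline v$ is a
subsolution. The symmetric argument shows that $\underline v$ is a
supersolution.

Comparison gives $\overline v\le\underline v$. Thus
$v:=\overline v=\underline v$ is a bounded viscosity solution, and it is unique
by comparison. Equality of the two limits means that $v^h\to v$ locally
uniformly.
\end{proof}

\subsection{Derivation of the error bounds}\label{s:rate}

Assumption {\bf HJB} is now in force. Call a random vector $\zeta\in\R^{d'}$
\emph{nearly Gaussian} if $\E|\zeta|^4\le Ch^2$ and its moments of orders one,
two and three differ from those of $B_h$ by at most $Ch^2$.

\subsubsection{Two probabilistic lemmas}

\begin{Lemma}\label{lem:step}
For every $\alpha$ and every $(s,y)\in Q_h$ with $s<T$, there is a nearly
Gaussian $\zeta$, with law Borel in $y$, such that
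\[
v^h(s,y)\le(1+hc^\alpha)\,\E\big[v^h(s+h,y+hb^\alpha+\sigma^\alpha\zeta)\big]
+hf^\alpha+Ch^{3/2}.
\]
Here the coefficients are evaluated at $(s,y)$.
\end{Lemma}

\begin{proof}
Let $\pi^\alpha:=(c^\alpha,b^\alpha-\mu,\frac12(a^\alpha-a))$, so that
$F(J)\le\pi^\alpha\cdot J+f^\alpha$. By \eqref{mvt}, for all $J$ and $\theta>0$,
\[
\min_{\pi\in\Kc}\pi\cdot J\le\frac{F(\theta J)-F(0)}\theta
\le\pi^\alpha\cdot J+\frac C\theta .
\]
Letting $\theta\to\infty$, we get $\pi^\alpha\in\Kc$ by convex separation. Let
$q$ be its weight, and let $\tilde\E$ be the expectation under the density
$q^+/\E[q^+]$. By \eqref{weight} and Lemmas \ref{lem:mon} and \ref{lem:term},
\begin{align*}
v^h(s,y)&\le\E[q\,v^h(s+h,\hat X)]+hf^\alpha\\
&\le(1+hc^\alpha)\,\tilde\E[v^h(s+h,\hat X)]+hf^\alpha+Ch^{3/2}.
\end{align*}
Write $\hat X=y+hb^\alpha+\sqrt h\,\sigma Z$, where $Z:=N-\sqrt h\,\tilde\beta$.
We have $\E[qN]=\sqrt h\,\tilde\beta$ and $\E[qNN^\T]=(1+hc^\alpha)I+2A$, and
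the third moments of $N$ weighted by $q$ are $O(\sqrt h)$. So Lemma
\ref{lem:mon} shows that, under $\tilde\E$, the first four moments of $Z$ are
\[
O(h^{3/2}),\qquad I+2A+O(h),\qquad O(\sqrt h),\qquad O(1).
\]
Note that $\sigma(I+2A)\sigma^\T=a^\alpha\ge a$. Let
$R:=\sigma^{\alpha\T}(a^\alpha)^{-1}\sigma$, and let $\Pi$ be the orthogonal
projection onto $\ker\sigma^\alpha$. Then
\[
\sigma^\alpha R=\sigma,\qquad R^\T R\le I,\qquad R(I+2A)R^\T=I-\Pi .
\]
Take $\zeta:=\sqrt h\,(RZ+\Pi N')$, with $N'$ an independent standard Gaussian
vector in $\R^{d'}$.
\end{proof}

\begin{Lemma}\label{lem:clt}
Let $S_j:=\zeta_1+\dots+\zeta_j$, where each $\zeta_j$ is nearly Gaussian given
its predecessors. Let $\eta>0$, and let $\psi$ be $L$-Lipschitz with
$\psi+L|\cdot|^2/\eta$ convex. If $mh\le1$ and $\sqrt h\le\eps\le1$, then
\[
\E\psi(S_m)\le\E\psi(B_{mh+\eps^2})+CL\big(\eps^2/\eta+h/\eps\big).
\]
\end{Lemma}

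\begin{proof}
Put $\tau_j:=\eps^2+(m-j)h\le2$ and $\psi_j:=\E\psi(\cdot+B_{\tau_j})$. Jensen's
inequality gives $\psi\le\psi_m+CL\eps^2/\eta$. For $1\le l\le4$ we have
$|D^l\psi_j|\le CL\tau_j^{(1-l)/2}\le CL\tau_j^{-3/2}$. Since
$\psi_{j-1}=\E\psi_j(\cdot+B_h)$, Taylor's formula at $S_{j-1}$ yields
\[
\E\psi_j(S_j)-\E\psi_{j-1}(S_{j-1})\le CLh^2\tau_j^{-3/2}.
\]
Sum over $j$, using $h\sum_j\tau_j^{-3/2}\le h\eps^{-3}+2/\eps\le3/\eps$.
\end{proof}

\subsubsection{A smooth subsolution built from the scheme}

\begin{Proposition}\label{prop:W}
There are constants $\eta_0,M,C>0$ with the following property. If
$\eta\le\eta_0$ and $h\le\eta^8$, there is a smooth $W$ on $[0,T]\times\R^d$
such that
\begin{enumerate}
\item[(a)] $|W|\le C$, and $|\partial_t^jD^lW|\le C\eta^{1-2j-l}$ for
$1\le2j+l\le4$;
\item[(b)] $v^h\le W+C\eta$ on $Q_h$, and $W(T,\cdot)\le g+C\eta$;
\item[(c)] $\partial_tW+G[W]\ge-C\eta$ for $t\le T-M\eta^2$.
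\end{enumerate}
\end{Proposition}

\begin{proof}
Take $\eta_0^4:=1/(4K)$. Let $\eps:=\eta^3$, $m:=\lfloor\eta^4/h\rfloor$ and
$\delta:=mh\in[\eta^4/2,\eta^4]$.

\smallskip\noindent{\bf 1.} \emph{Regularization.}
By Lemma \ref{lem:term}, there is $C_0\ge1$ such that
\begin{equation}\label{C0}
|v^h(s,y)-g(x)|\le C_0(\sqrt{T-s}+|x-y|)
\quad\text{for }(s,y)\in Q_h,\ x\in\R^d .
\end{equation}
Let $\rho(\tau,z):=(\eta^2+|\tau|+|z|^2)^{1/2}$,
$\lambda(s):=4C_0e^{\kappa(T-s)}$ and $\Lambda:=\lambda(0)$. The constant
$\kappa>0$ is fixed in Step 2. For $(t,x)\in\R\times\R^d$, define
\[
w(t,x):=\sup_{(s,y)\in Q_h}\big\{v^h(s,y)-\lambda(s)\rho(t-s,x-y)\big\}.
\]
The function $\rho$ is $1$-Lipschitz for $|\tau|^{1/2}+|z|$, and
$D_z^2\rho\le I/\eta$. Hence $w$ is $\Lambda$-Lipschitz for the same distance,
and $w(t,\cdot)+\Lambda|\cdot|^2/\eta$ is convex. Also $w$ is bounded on
$[0,T]\times\R^d$, $v^h\le w+\Lambda\eta$ on $Q_h$, and $w(T,\cdot)\le g$ by
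\eqref{C0}. Set
\[
W(t,x):=\int w(t+\eta^2\tau,x+\eta z)\,\chi(\tau,z)\,d\tau\,dz,
\]
where $\chi$ is a smooth probability density supported in
$[0,1]\times\{|z|\le1\}$. Then (a) and (b) hold.

For $0\le t\le T-9\Lambda^2\eta^2$, the supremum defining $w$ can be restricted
to $s\le T-\delta$. Indeed, if $s>T-\delta$, then $\sqrt{T-s}\le\eta$ and
$\rho(t-s,x-y)\ge\sqrt{T-t}$. By \eqref{C0}, the bracket is then at most
$g(x)-2C_0\sqrt{T-t}$. On the other hand, $y=x$ and the first grid time
$s\ge t$ give at least $g(x)-C_0\sqrt{T-t}-2\Lambda\eta$, which is larger. Put
$M:=9\Lambda^2+1$.

\smallskip\noindent{\bf 2.} \emph{One block with a frozen control.}
Fix $\alpha$ and $(t_0,x_0)$ with $0\le t_0\le T-M\eta^2$. Let
$\bar\sigma,\bar b,\bar c,\bar f$ be the values of
$\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha$ at this point. We claim that, for
$t\in[t_0,t_0+\eta^2]$ and $|x-x_0|\le\eta$,
\begin{equation}\label{block}
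w(t,x)\le(1+\delta\bar c)\,
\E\,w(t+\delta,x+\delta\bar b+\bar\sigma B_{\delta+\eps^2})
+\delta\bar f+C\delta\eta .
\end{equation}
Take any $(s,y)\in Q_h$ with $s\le T-\delta$, and write
$\varrho:=\rho(t-s,x-y)\ge\eta$. Until $\kappa$ is chosen, the constants do not
depend on it. Lemma \ref{lem:step} defines a Markov chain
\[
Y_0=y,\qquad Y_{j+1}=Y_j+hb_j+\sigma_j\zeta_{j+1}\quad(0\le j<m),
\]
where $\sigma_j,b_j,c_j,f_j$ are the $\alpha$-coefficients at $(s+jh,Y_j)$. The
increments have conditional mean and second moment $O(h)$, so
$\E|Y_j-y|^2\le C\delta$. Therefore
\[
\theta_j:=|s+jh-t_0|^{1/2}+|Y_j-x_0|
\quad\text{satisfies}\quad\E\theta_j^2\le C\varrho^2 .
\]
The coefficients $\sigma_j,b_j,c_j,f_j$ differ from their frozen values by at
most $C\theta_j$. Iterate Lemma \ref{lem:step}, using
$\prod_{i<j}(1+hc_i)=1+h\sum_{i<j}c_i+O(\delta^2)$ and the boundedness of $v^h$.
Since $\delta+\sqrt h\le2\varrho$, we get
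\begin{equation}\label{iter}
v^h(s,y)\le(1+\delta\bar c)\,\E v^h(s+\delta,Y_m)+\delta\bar f+C\delta\varrho .
\end{equation}

Now drive the frozen dynamics by the same noise:
$X:=x+\delta\bar b+\bar\sigma S_m$. Then
\[
X-Y_m=x-y+\Delta,\qquad
\Delta:=\sum_{j<m}\big(h(\bar b-b_j)+(\bar\sigma-\sigma_j)\zeta_{j+1}\big).
\]
The $j$th term has conditional mean $O(h\theta_j)$ and conditional second moment
$O(h\theta_j^2)$. So $|\E\Delta|\le C\delta\varrho$ and
$\E|\Delta|^2\le C\delta\varrho^2$, and
\[
\E\rho(t-s,X-Y_m)
\le\big(\varrho^2+2\varrho|\E\Delta|+\E|\Delta|^2\big)^{1/2}
\le(1+C\delta)\varrho .
\]
By the definition of $w$,
\[
v^h(s+\delta,Y_m)\le w(t+\delta,X)+\lambda(s+\delta)\rho(t-s,X-Y_m).
\]
Insert this into \eqref{iter}. As $\lambda\ge1$ and $1+\delta\bar c>0$, we find
\[
v^h(s,y)\le(1+\delta\bar c)\,\E w(t+\delta,X)+\delta\bar f
+(1+C_1\delta)\lambda(s+\delta)\varrho,
\]
with $C_1$ independent of $\kappa$. Choose $\kappa:=C_1$, so that the last term
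is at most $\lambda(s)\varrho$.

Apply Lemma \ref{lem:clt} to
$\psi(z):=w(t+\delta,x+\delta\bar b+\bar\sigma z)$. Its error term is
$O(\eta^5)=O(\delta\eta)$. Thus $v^h(s,y)-\lambda(s)\varrho$ is at most the
right side of \eqref{block}. Taking the supremum over $(s,y)$ proves the claim.

\smallskip\noindent{\bf 3.} \emph{Averaging.}
The coefficients in \eqref{block} do not depend on $(t,x)$. Averaging against
$\chi$ therefore gives the same inequality for $W$ at $(t_0,x_0)$. Replacing
$B_{\delta+\eps^2}$ by $B_\delta$ costs at most
$C\eps^2|D^2W|_\infty\le C\eta^5$. By \eqref{ito} and (a), we obtain at
$(t_0,x_0)$
\[
0\le\delta\big(\partial_tW+\tfrac12\bar\sigma\bar\sigma^\T\cdot D^2W
+\bar b\cdot DW+\bar cW+\bar f\big)+C(\delta\eta+\delta^2\eta^{-3}).
\]
Divide by $\delta\le\eta^4$ and take the infimum over $\alpha$. This proves (c).
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rate}}

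Let $h$ and $k$ be two time steps, and let $\eta:=\max(h^{1/8},k^{1/4})$. We
show that
\begin{equation}\label{two}
v^h-v^k\le C\eta\quad\text{on }Q_h\cap Q_k .
\end{equation}
By boundedness we may assume $\eta\le\eta_0$. Take $W$ from Proposition
\ref{prop:W}. By Lemma \ref{lem:cons}, (a) and (c), we have
$W-\TT_k[W]\le Ck\eta$ for $t\le T-M\eta^2$. At the remaining grid times $t<T$,
of which there are at most $M\eta^2/k$, we have $W-\TT_k[W]\le Ck/\eta$. By
\eqref{mon}, the function $e(t):=|(W-v^k)^+(t,\cdot)|_\infty$ satisfies
\[
e(t)\le(1+Ck)\,e(t+k)+Ck^{3/2}+|(W-\TT_k[W])^+(t,\cdot)|_\infty,
\qquad e(T)\le C\eta .
\]
Summing gives $e\le C\eta$, and \eqref{two} follows from (b).

In \eqref{two}, take $k=h/j$ and let $j\to\infty$. Theorem \ref{thm:conv} gives
$v^h-v\le Ch^{1/8}$ on $Q_h$. Taking $h=k/j$ instead gives $v-v^k\le Ck^{1/4}$
on $Q_k$. \qed

\section{The matrix form of the domination condition}\label{s:ex}

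This section only serves to justify the form of Assumption {\bf F}(ii).

\begin{Proposition}\label{prop:ex}
Let $\mu=0$ and $\sigma=I$. For some $d$, there are a bounded Lipschitz $g$ and
a continuous $F=F(t,\gamma)$, uniformly Lipschitz in $\gamma$, with $F(t,0)=0$
and $0\le F_\gamma\le I$, such that the family $(v^h)$ is unbounded on a compact
set.
\end{Proposition}

This equation does not depend on $x$, so it has comparison for bounded functions
by the standard theory \cite{cil}. It thus meets the hypotheses of
\cite[Theorem 3.6]{ftw} as they are displayed there.

\begin{proof}
Let $d=4\ell$ with $\ell$ large, and write $z=(z_1,\dots,z_{2\ell})$ with
$z_i\in\R^2$. In Steps 1 and 2, $C$ does not depend on $\ell$. Put
$P\psi:=\E\psi(\cdot+N)$. Let $\|\gamma\|$ be the trace norm, and let
$\gamma^\flat$ be the part of $\gamma$ formed by its diagonal $2\times2$ blocks.
Recall that
\[
\Tr\gamma^+=\tfrac12(\|\gamma\|+\Tr\gamma),\qquad
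\Tr(\gamma^\flat)^+\le\Tr\gamma^+ .
\]
Call $\Phi$ \emph{dominated} if
$\Phi(\gamma)-\Phi(\gamma')\le\Tr(\gamma-\gamma')^+$ for all $\gamma,\gamma'$.
Such a $\Phi$ is Lipschitz, with $0\le\Phi_\gamma\le I$.

\smallskip\noindent{\bf 1.} \emph{A periodic pattern.}
Take unit vectors $\omega_1,\omega_2,\omega_3\in\R^2$ with sum zero, and let
$c(\xi):=(\cos\omega_j\cdot\xi)_{j\le3}$. Let $S_1$ and $S_2$ be the sums of
$(c_1+c_2+c_3)(z_i)$ over $i\le\ell$ and over $i>\ell$. With $L:=\ell^{2/3}$ and
$\theta:=e^{-1/2}$, set
\begin{gather*}
\psi_*:=(L+S_1)(L+S_2),\qquad u_*:=P\psi_*=(L+\theta S_1)(L+\theta S_2),\\
\Gamma_*:=(D^2u_*)^\flat,\qquad U:=\{|S_1|\le L/2,\ |S_2|\le L/2\}.
\end{gather*}
For $z,z'\in U$, write $\delta\varphi:=\varphi(z)-\varphi(z')$.

For $i\le\ell$, the $i$th block of $\Gamma_*$ is
$-\theta(L+\theta S_2)\sum_jc_j(z_i)\omega_j\omega_j^\T$. The matrices
$\omega_j\omega_j^\T$ form a basis of $\S_2$, so this block determines
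$(L+\theta S_2)c(z_i)$ linearly. The symmetric $3\times3$ matrix with zero
diagonal and off-diagonal entries $c_1,c_2,c_3$ has least eigenvalue $-1$,
because adding $I$ gives the Gram matrix of three planar unit vectors. Hence, on
$U$, the amplitude $L+\theta S_2$ is a Lipschitz, positively homogeneous
function of each single block, and $c(z_i)$ is a Lipschitz function of the $i$th
block. The case $i>\ell$ is symmetric. Summing over the blocks, we get on $U$
\begin{equation}\label{read}
\ell(|\delta S_1|+|\delta S_2|)+\max_i|\delta c(z_i)|\le C\|\delta\Gamma_*\|,
\qquad\|\Gamma_*\|\ge\ell L/C .
\end{equation}

Let $H$ be the group generated by the periods of $c$ and the reflections
$z_i\mapsto-z_i$, acting on each block separately. If $\cos\alpha$, $\cos\beta$
and $\cos(\alpha+\beta)$ are known up to $r$, then $\alpha$ and $\beta$ are each
known up to sign and $O(r^{1/2})$, modulo $2\pi$. Both relative signs are
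possible only if $\sin\alpha\sin\beta=O(r^{1/2})$, and then one of the angles is
within $O(r^{1/4})$ of its opposite. So \eqref{read} gives
\begin{equation}\label{dist}
\operatorname{dist}(z,Hz')\le C\sqrt\ell\,\|\delta\Gamma_*\|^{1/4}.
\end{equation}

\smallskip\noindent{\bf 2.} \emph{Doubling the pattern.}
Let $\eps:=\ell^{-20}$. Let $\mathcal C$ be the class of continuous
$H$-invariant $\psi$ with $|\psi|\le16\ell^2$ everywhere and
$|\psi-\psi_*|\le\eps$ on $U$. It contains $\psi_*$. We claim that for each
$\psi\in\mathcal C$ there is a dominated $\Phi$, constant on
$\{\|\gamma\|\le1\}$, such that
\[
\tfrac12\big(P\psi+\Phi(D^2P\psi)\big)\in\mathcal C .
\]
Put $u:=P\psi$, $\Gamma:=(D^2u)^\flat$ and $f:=2\psi_*-u$. If $z$ is within
distance $1$ of $U$, then $|\E S_i(z+N)|=\theta|S_i(z)|\le0.4L$. By Hoeffding's
inequality, $z+N\notin U$ with probability at most $4\exp(-\ell^{1/3}/C)$. So
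$\E(\psi-\psi_*)^2(z+N)\le2\eps^2$. By Gaussian integration by parts and
Cauchy--Schwarz, the directional derivatives of $u-u_*$ of order at most three
are $O(\eps)$ at such $z$. With $H$-invariance and \eqref{dist}, this yields
\[
|\delta(u-u_*)|+\|\delta(\Gamma-\Gamma_*)\|
\le C\ell^{3/2}\eps\|\delta\Gamma_*\|^{1/4}
\le\tfrac14\|\delta\Gamma_*\|+\eps .
\]
The function $2\psi_*-u_*-\frac12\Tr\Gamma_*$ is a polynomial in $(S_1,S_2)$
whose gradient is $O(L)$ on $U$. By \eqref{read}, its increment is at most
$C(L/\ell)\|\delta\Gamma_*\|\le\frac14\|\delta\Gamma_*\|$. The last two
estimates give
\begin{equation}\label{ext}
\delta f\le\tfrac12\Tr\delta\Gamma+\tfrac12\|\delta\Gamma\|+\eps
=\Tr(\delta\Gamma)^++\eps .
\end{equation}
Let $\Phi$ be the truncation to $[-10L^2,10L^2]$ of the McShane-type extension
\[
\gamma\longmapsto\inf_{z\in U}\big\{f(z)+\Tr(\gamma^\flat-\Gamma(z))^+\big\}.
\]
Then $\Phi$ is dominated, and $\Phi(D^2u)$ is $H$-invariant. On $U$ we have
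$|f|\le10L^2$, so \eqref{ext} gives $f-\eps\le\Phi(D^2u)\le f$. Hence
$\frac12(u+\Phi(D^2u))\in\mathcal C$. Finally, on $U$ we have
$\Tr(-\Gamma)^+\ge\ell L/C-CL^2$ by \eqref{read}. Since $\ell\gg L$, it follows
that $\Phi=10L^2$ on $\{\|\gamma\|\le1\}$. The claim is proved.

Iterate the claim from $\psi_0:=\psi_*$, rescale by $2^k$, and subtract
constants. We obtain dominated functions $\Phi_k$, vanishing on
$\{\|\gamma\|\le1\}$, such that the solution of
\[
\psi_{k+1}=P\psi_k+\Phi_k(D^2P\psi_k)
\]
lies in $2^k\mathcal C+\R$. In particular $\psi_k(z)-\psi_k(z')\ge2^k$ for two
fixed points $z,z'\in U$.

\smallskip\noindent{\bf 3.} \emph{Rescaling.}
Choose time steps $h_j\downarrow0$ such that $m_j:=\lceil\log_2(1/h_j)\rceil$
satisfies $m_{j+1}h_{j+1}<h_j$ and $m_1h_1\le T$. Take them so small that the
unit ball contains disjoint balls with centres $p_j$ and radii $2h_j^{1/4}$. Let
$\chi$ be a smooth cutoff, equal to $1$ on $\{|x|\le1\}$ and to $0$ outside
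$\{|x|<2\}$. Define
\begin{gather*}
g(x):=\sum_jh_j^{3/4}\,\chi\big(h_j^{-1/4}(x-p_j)\big)\,
\psi_*\big(h_j^{-1/2}(x-p_j)\big),\\
F\big(T-(k+1)h_j,\gamma\big):=h_j^{-1/4}\Phi_k(h_j^{1/4}\gamma),
\qquad0\le k<m_j .
\end{gather*}
Interpolate $F$ linearly between these times, extend it constantly before the
earliest one, and set $F(T,\cdot):=0$. The $j$th family vanishes for
$\|\gamma\|\le h_j^{-1/4}$, so $F$ is continuous. Also $g$ is bounded and
Lipschitz.

Fix $h=h_j$. For $k\le m_j$, the functions
$\varphi_k(y):=h^{-3/4}v^h(T-kh,p_j+\sqrt h\,y)$ obey the same recursion as
$\psi_k$. Moreover $\varphi_0=\psi_0$ for $|y|\le h^{-1/4}$, and
$|\varphi_0|\le Ch^{-3/4}$. Each step multiplies
$\sup_ye^{-|y|}|\varphi_k-\psi_k|$ by at most a constant. After $m_j$ steps this
quantity is at most $C^{m_j}h^{-3/4}\exp(-h^{-1/4})$, which tends to $0$. So the
values of $v^h(T-m_jh,\cdot)$ at $p_j+\sqrt h\,z$ and $p_j+\sqrt h\,z'$ differ
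by at least $h^{3/4}(2^{m_j}-o(1))\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} M. Akian and E. Fodjo, From a monotone probabilistic scheme to a
probabilistic max-plus algorithm for solving Hamilton--Jacobi--Bellman
equations, arXiv:1709.09049.

\bibitem{bj} G. Barles and E. R. Jakobsen, Error bounds for monotone
approximation schemes for parabolic Hamilton--Jacobi--Bellman equations,
\emph{Math. Comp.} 76 (2007), 1861--1893.

\bibitem{bs} G. Barles and P. E. Souganidis, Convergence of approximation
schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4
(1991), 271--283.

\bibitem{bc} A. Basti and F. Camilli, Convergence of nonmonotone schemes to
viscosity solutions via local comparison, arXiv:2611.29522.

\bibitem{bol} E. Bolthausen, Exact convergence rates in some martingale central
limit theorems, \emph{Ann. Probab.} 10 (1982), 672--688.

\bibitem{cstv} P. Cheridito, H. M. Soner, N. Touzi and N. Victoir, Second-order
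backward stochastic differential equations and fully nonlinear parabolic PDEs,
\emph{Comm. Pure Appl. Math.} 60 (2007), 1081--1110.

\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to
viscosity solutions of second order partial differential equations,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{ftw} A. Fahim, N. Touzi and X. Warin, A probabilistic numerical method
for fully nonlinear parabolic PDEs, \emph{Ann. Appl. Probab.} 21 (2011),
1322--1364. We refer to the preprint, arXiv:0905.1863.

\bibitem{gzz} W. Guo, J. Zhang and J. Zhuo, A monotone scheme for
high-dimensional fully nonlinear PDEs, \emph{Ann. Appl. Probab.} 25 (2015),
1540--1580.

\bibitem{jpr} E. R. Jakobsen, A. Picarelli and C. Reisinger, Improved order 1/4
convergence for piecewise constant policy approximation of stochastic control
problems, arXiv:1901.01193.

\bibitem{k99} N. V. Krylov, Approximating value functions for controlled
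degenerate diffusion processes by using piece-wise constant policies,
\emph{Electron. J. Probab.} 4 (1999), no. 2.

\bibitem{k00} N. V. Krylov, On the rate of convergence of finite-difference
approximations for Bellman's equations with variable coefficients,
\emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{tan} X. Tan, Discrete-time probabilistic approximation of
path-dependent stochastic control problems, \emph{Ann. Appl. Probab.} 24 (2014),
1803--1834.

\bibitem{xy} H. Xu and X. Yue, Error bounds for boundary-stopped positive
cubature schemes for Hamilton--Jacobi--Bellman equations, arXiv:2609.17186.

\end{thebibliography}

\end{document}
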